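# A gap switch and exact free energies for binary hard-sphere crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

We replace the lattice switch, which holds displacements fixed, by a switch that holds the gaps between neighbouring spheres fixed. For certain binary crystals this maps the solid onto independent variables, so that no simulation or empirical reference state is needed. At size ratio $\alpha=\sqrt2-1+\varepsilon$ and pressures $\varepsilon^{-1}\ll P\ll\varepsilon^{-2}$, we prove that the Gibbs free energy per pair of the equimolar mixture is $2P(1+\alpha)^3+6\ln[P(1+\alpha)^2]+o(1)$. This holds in the thermodynamic limit and includes every configuration, so no list of candidate phases is assumed. We also obtain the free energy of AB(CsCl) in closed form just below $\alpha=\sqrt3-1$, and bound the margin by which it is unstable. Both formulae are asymptotic, with proved error bounds.

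## I. Introduction

The densest arrangement of equal spheres is known [1], but its entropy is not known in closed form. Even at close packing, where the accessible region becomes a polytope [2], the constant term in the free energy must be found numerically or from truncated expansions [3,4]. For spheres of two sizes there is the further difficulty that the competing structures are themselves unknown.

The usual approach is to select some candidates and compare their free energies. Thermodynamic integration [5] has established the AB2, AB13 and rocksalt phases in this way [6,7], together with an interstitial solid solution [8]. Lattice-switch Monte Carlo [9] measures a free energy difference directly. Jackson and Ackland [10] extended it to mixtures by changing the diameters during the switch. They confirmed AB2 and AB13 at $\alpha=0.58$ and found AB(CsCl) unstable at $\alpha=0.73$. Their values refer to finite systems and depend on a fitted equation of state. They identified an analytically soluble reference crystal and lower size ratios as further goals.

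Analytic treatments rely on cell theory [11] or approximate density functionals [12]. Unbiased structure searches [13,14] are numerical, and are restricted to infinite pressure and small unit cells.

When the load-bearing contacts equal the degrees of freedom in number, the gaps can serve as coordinates. This solves the hard-rod gas [15], and Brito and Wyart [16] used it to factorise the partition function of a single isostatic glassy state. Our switch rests on the same idea. To obtain an equilibrium free energy from it, however, one must control the soft modes, the remaining overlaps and all other structures.

We do this here for the mixture just above the rocksalt size ratio. We know of no earlier closed form for the free energy of a three-dimensional hard-sphere solid that is proved to be exact through the constant term. We then apply the method to the CsCl phase of Ref. [10].

## II. Formulation

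Let the A and B spheres have radii $1$ and $\alpha$, and set $kT$ and the thermal wavelengths to one. The reduced pressure of Ref. [10] is then $8P$. For $N$ spheres of each species in a periodic cube,

$$Z_N(P)=\int_0^\infty dV\,\frac{e^{-PV}}{(N!)^2}\int d^{6N}r\;\mathbf 1[\text{no overlap}],\qquad g=-\lim_{N\to\infty}\frac{\ln Z_N}{N}.\tag{1}$$

Our bounds hold for both the upper and the lower limit. The letters $c$ and $C$ denote positive constants, independent of $N$, $P$ and $\alpha$, whose values may change between lines. The *gap* between two spheres is their centre distance minus the sum of their radii.

A *filled stacking* is a stack of close-packed A layers with a B sphere at the centre of every octahedral hole. FCC stacking gives rocksalt and HCP stacking gives NiAs. If the AB bonds have length $d$, the volume per pair is $2d^3$ and neighbouring A centres are $\sqrt2d$ apart. Other AB distances are at least $\sqrt3d$, and BB distances are at least $2d/\sqrt3$. We write

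$$s=1+\alpha=\sqrt2+\varepsilon,\qquad \varepsilon>0,$$

so that AB contacts close before AA contacts do.

Call a layered network *orthogonal* if each site has three mutually perpendicular bonds to the layer below, and three to the layer above. The AB bonds of any filled stacking form such a network. So does the simple cubic lattice, layered along [111].

## III. Methodology

### A. Defining the switch

Let $X$ be a set of at most $C\ell^3$ sites in at most $C\ell$ consecutive layers of an orthogonal network. Give its sites displacements $u_i$, and set $u=0$ outside $X$. For each of the $m=3|X|$ bonds running from a lower site $j$ to a site $i\in X$, with direction $n_b$, define

$$y_b=\delta+n_b\cdot(u_i-u_j).\tag{2}$$

The map $u\mapsto y$ is block triangular with orthogonal diagonal blocks, so it preserves volume. Holding $y$ fixed switches between any two such networks of equal size. If the bond length exceeds the contact distance by $\delta$, the true gap of a bond within $X$ is at least $y_b$.

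**Lemma 1.** *For large $\ell$ and $r=C\delta\sqrt{\ell\ln\ell}$, the set on which all $y_b\ge0$ and all $|u_i|\le r$ has volume at least $\frac12(e\delta)^m e^{-2\sqrt m}$.*

*Proof.* Let the $y_b$ be independent exponential variables of mean $\delta$. Collect the displacements of layer $n$ in a vector $U_n$, and the values $y_b-\delta$ of the bonds entering it in a vector $\xi_n$.

Resolving a displacement along its three upward bonds is an isometry, as is rebuilding one from its three downward bonds. Discarding bonds that leave $X$ is a projection. Hence

$$U_n=M_nU_{n-1}+R_n\xi_n,\qquad \|M_n\|\le1,\quad R_n\text{ orthogonal}.$$

Each component of $u_i$ is therefore $\sum_b a_b(y_b-\delta)$, with $|a_b|\le1$ and $\sum a_b^2\le C\ell$. By Bernstein's inequality its modulus exceeds $r/\sqrt3$ with probability at most $\ell^{-4}$. Thus all $|u_i|\le r$ with probability at least $3/4$.

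By Chebyshev's inequality, $\sum y_b\ge(m-2\sqrt m)\delta$ with probability at least $3/4$. Both events hold with probability at least $1/2$, and there the probability density is at most $\delta^{-m}e^{-m+2\sqrt m}$. ∎

To build a large crystal, cut the network into cubes of side $\ell$ and translate the cube of index $k\in\mathbb Z^3$ by $wk$, where $w=Cr$. No distance decreases. There are finitely many bond directions, so each bond between different cubes lengthens by at least $cw\ge2r$.

Lemma 1 can now be applied independently in each cube, with no overlap along any bond. The entropy per site is at least

$$3\ln(e\delta)-C\ell^{-3/2},\tag{3}$$

and the volume has grown by a factor $(1+w/\ell)^3$.

### B. Localising the Kepler bound

For the opposite bound we must consider arbitrary configurations. Ignore the B spheres temporarily, and add unit "ghost" spheres periodically until no more fit. Call the A and ghost centres *sites*, and call two sites *neighbours* if they are within $2.51$.

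Fix a small $\eta$. A site is *regular* if it has exactly twelve neighbours, lying within $\eta$ of an FCC or HCP kissing arrangement. A *defect* is a ghost or a site that is not regular. Let $n_d$ be the number of defects.

We use the following results of Hales and Ferguson ([1], Theorems 1.5–1.7; [17], Sections 1–3). Here $\delta_{\rm oct}\approx0.7209$ is the packing density in a regular octahedron of edge 2, and $\mathrm{pt}\approx0.0554$.

1. Each site has a locally determined score $\sigma_i\le8\,\mathrm{pt}$. Put $a_i=(8\,\mathrm{pt}-\sigma_i)/4\delta_{\rm oct}\ge0$. For a periodic saturated packing with $n$ sites, $\sum a_i=V-4\sqrt2\,n$. Arbitrary choices in the construction are made periodically.
2. The score is continuous on a compact space of local configurations, and is maximal only when the neighbours form an FCC or HCP kissing arrangement. Hence $a_i\ge c(\eta)>0$ at sites that are not regular.
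3. Space is divided into selected simplices and modified Voronoi cells. A Voronoi piece scores $4(-\delta_{\rm oct}\mathrm{vol}+\mathrm{sol}/3)$, where sol is its solid angle at the site. For a simplex $S$, let $\mathrm{vor}(S,j)$ be this expression for the piece at vertex $j$, continued analytically in the edge lengths. The selected simplices include all tetrahedra of mutual neighbours. They also include the four quarters of an octahedron of neighbours, split along one diagonal of length at most $\sqrt8$ if there is one. Each of these gives a vertex an average of some of the $\mathrm{vor}(S,j)$, and the four shares sum to $\sum_j\mathrm{vor}(S,j)$.

Far from defects, every site is surrounded by eight nearly regular tetrahedra and six nearly regular octahedra, which we call *cells*. The tetrahedra come from the triangles of its neighbour shell. For a square $p_1p_2p_3p_4$ in the shell of $i$, the points $p_2,i,p_4$ are three corners of a square in the shell of $p_1$. The fourth corner completes the octahedron. Each edge lies in two tetrahedra and two octahedra.

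Let $x_e\ge0$ be the length of edge $e$ minus 2, and let $x(F)=\sum_{e\in F}x_e$. Cells are infinitesimally rigid, so $F$ lies within $Cx(F)$ of a regular cell $F_0$. By symmetry and scaling,

$$\mathrm{vol}\,F-\mathrm{vol}\,F_0\ge\sum_{e\in F}(\gamma_Fx_e-Cx_e^2),\tag{4}$$

where $\gamma_F=\sqrt2/6$ for a tetrahedron and $\sqrt2/3$ for an octahedron. We take $\eta$ small enough that each term is at least $\gamma_Fx_e/2$.

In this region the selected simplices are just the tetrahedra and the quarters of some octahedra. The Voronoi modifications occur only near the centres of split octahedra, so they do not affect the unsplit ones. Let $\sigma(F,i)$ be the score that $F$ gives to its vertex $i$. Its regular value $\sigma_0(F)$ is pt for a tetrahedron and zero for an octahedron.

Each $\mathrm{vor}(S,j)$ also vanishes on a quarter of a regular octahedron, because the volume and solid angle at $j$ are reduced by the same factor. Thus $|\sigma(F,i)-\sigma_0(F)|\le Cx(F)$ in every case. Define

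$$q(F,i)=\frac{\sigma_0(F)-\sigma(F,i)}{4\delta_{\rm oct}}+\frac{\mathrm{sol}(F,i)-\mathrm{sol}(F_0)}{3\delta_{\rm oct}}.$$

The solid angles at a site sum to $4\pi$, so

$$a_i=\sum_{F\ni i}q(F,i),\qquad\sum_{i\in F}q(F,i)=\mathrm{vol}\,F-\mathrm{vol}\,F_0,\qquad|q(F,i)|\le Cx(F).\tag{5}$$

Fix $R_0$ so that (5) holds for all cells having a vertex at least $R_0$ from every defect, and at all their vertices.

For a constant $M$ chosen below, call an octahedron *deep* if its vertices are at least $M+3$ from every defect. A B sphere centred in a deep octahedron is *housed*, and $H$ denotes the sum of its six gaps.

**Lemma 2.** *For small $\varepsilon$ and large $N$, every configuration satisfies*

$$V\ge N(2s^3-C\varepsilon^2)+cn_d+\sum_{\rm housed}(2H-CH^2),\tag{6}$$

*and each summand is at least $H$. Unhoused B spheres lie within $C$ of a defect. They and the empty deep octahedra number at most $Cn_d$. An occupied deep octahedron $K$ holds one B sphere, within $Cx(K)$ of its centre, and $x(K)\le C(\varepsilon+H)$.*

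*Proof.* Let $d_i$ be the distance from $i$ to the nearest defect. Put $\chi_i=0$ for $d_i<R_0$, and $\chi_i=\min(1,e^{(d_i-M)/R})$ otherwise. Each ghost contributes an extra $4\sqrt2$ to $V-4\sqrt2N$. Facts 1 and 2 and Eq. (5) therefore give

$$V-4\sqrt2N\ge c_0n_d+\sum_F\sum_{i\in F}\chi_iq(F,i).$$

Cells have diameter below 3, and there are three cases.

- If $\chi=1$ throughout $F$, the inner sum is $\mathrm{vol}\,F-\mathrm{vol}\,F_0$.
- If $\chi>0$ throughout $F$, it is at least $\chi_{\min}[c-C(e^{3/R}-1)]x(F)$. This is nonnegative once $R$ is large.
- At most $Cn_d$ other cells contribute, each at least $-Ce^{(R_0+3-M)/R}$. Choose $M$ so that together they cost at most $c_0n_d/2$.

Apply (4) to cells of the first kind. Give each deep octahedron its own terms and half of the tetrahedral terms on its edges. Dropping the remaining nonnegative terms,

$$V-4\sqrt2N\ge\frac{c_0}2n_d+\sum_{K\ \rm deep}\ \sum_{e\in K}\Big(\frac{x_e}{\sqrt2}-Cx_e^2\Big).\tag{7}$$

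A B centre sufficiently far from defects lies in a cell at its nearest site. This cell cannot be a tetrahedron, whose points are all within $\sqrt{3/2}+C\eta<s$ of a vertex. The sphere is therefore housed, and at most $Cn_d$ B spheres are not.

In the regular octahedron with vertices $\pm\sqrt2$ on the axes, the squared distance from a point $z$ to the nearest vertex is at most $2-\sqrt2|z|_\infty$. A housed centre is thus within $Cx(K)$ of the centre of $K$, and two cannot fit. There are at most $N+n_d$ deep octahedra, so at most $Cn_d$ are empty.

To first order, $x(K)$ is $2\sqrt2$ times the sum of the radial displacements of the six vertices. The displacement of the B sphere cancels from the sum of its six distances. Hence

$$6\varepsilon+H=\frac{x(K)}{2\sqrt2}+O(x(K)^2).$$

For small $\eta$ this gives $x(K)\le C(\varepsilon+H)$ and $H\le C\eta$. The contribution of $K$ to (7) is then at least $12\varepsilon+2H-C(\varepsilon^2+H^2)$.

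Finally, $2s^3=4\sqrt2+12\varepsilon+O(\varepsilon^2)$. The unhoused spheres cost at most $C\varepsilon n_d$, which the defect term absorbs. ∎

### C. Recognising the stacking

The following is a quantitative form of the layer argument in Ref. [18], Section 1.3.

**Lemma 3.** *Let $L$ be large, $\theta\ge\varepsilon$, and $L^2\theta$ small. Suppose that within $CL$ of a point there are no defects, and every octahedron houses a B sphere with $H\le\theta$. Then the spheres within $2L$ of that point match the sites of a filled stacking with $d=\sqrt2$, one to one, with error at most $CL^2\theta$.*

*Proof.* By Lemma 2 all $x_e\le C\theta$, so each neighbour shell is within $C\theta$ of an exact one. Call a planar hexagon of neighbours a *ring*. Each edge of an FCC shell lies in exactly one ring, while an HCP shell has only its equator.

Around the edge from an HCP site to an equatorial neighbour, the two tetrahedra are adjacent. This occurs nowhere else in either shell. That neighbour is therefore also HCP, with its equator in the same plane.

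If there is an HCP site within $20L$, start from its ring and continue it to a triangular layer of radius $200L$. Otherwise, start from any ring at the nearest site and continue it through the FCC sites to radius $18L$.

Each site of this layer has three neighbours above it, in alternate hollows. Adjacent sites must use the same class of hollows, since otherwise two sites would be about $2/\sqrt3$ apart. These neighbours thus form another triangular layer, with radius smaller by at most 4. Repeat upwards and downwards until the ball of radius $2L$ is covered.

Each step between neighbours turns the ring by at most $C\theta$, and every site is reached in at most $CL$ steps. Position errors are therefore at most $CL^2\theta$. There is no room for further A spheres, and Lemma 2 locates the B spheres. ∎

## IV. Results

### A. Free energy of the unconstrained mixture

**Theorem 1.** *Let $\varepsilon$ be sufficiently small, $\lambda=P\varepsilon$ sufficiently large, and $P\varepsilon^2\le1$. Then*

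$$-C\big(P\varepsilon^2+\varepsilon^{1/20}\big)\le g-2Ps^3-6\ln(Ps^2)\le C\,\frac{\ln\lambda}{\lambda}.\tag{8}$$

*The upper bound needs only configurations within $C\varepsilon$ of a uniform dilation of any one prescribed filled stacking.*

*Proof of the upper bound.* Apply Section III A to that stacking, with $\delta=1/(Ps^2)$ and $\ell\approx c\lambda^2/\ln\lambda$. For small $c$ we have $r\le\varepsilon/2$. All AA distances then exceed $\sqrt2s-\varepsilon>2$, and the other non-bonded pairs are far from contact.

Assignments of labels to sites cancel the factorials in (1). By (3),

$$g\le2P(s+\delta)^3(1+w/\ell)^3-6\ln(e\delta)+C\ell^{-3/2}.$$

Since $Ps^2\delta=1$ and $Pw/\ell\le C\ln\lambda/\lambda$, the bound follows.

*Proof of the lower bound.* The configurational factor in (1) is at most $(eV/N)^{2N}$. As $P\sqrt\varepsilon\ge\sqrt P\gg\ln P$, volumes above $N(2s^3+\sqrt\varepsilon)$ are negligible. For smaller volumes, (6) gives $n_d+\sum H\le C\sqrt\varepsilon N$.

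Set

$$\theta=\varepsilon^{1/4},\qquad \zeta=\varepsilon^{1/16},\qquad L=1/\zeta,\qquad \tau=CL^2\theta=C\varepsilon^{1/8}.$$

Divide the box into cubes of side between $L$ and $2L$. Call a cube *good* if Lemma 3 applies at its centre. The defects, the empty deep octahedra and the housed spheres with $H>\theta$ number at most $C\theta N$, and each spoils at most $C$ cubes. The bad cubes therefore hold at most $CL^3\theta N=C\zeta N$ spheres.

Each good cube matches a *template* to within $\tau$. A template consists of a stacking sequence of length $CL$ and a rigid motion from a net of size $C(L/\tau)^6$. There are at most $e^{CL}$ templates per cube, and hence at most $e^{CN/L^2}$ choices of good cubes and templates.

Fix one such choice, and keep the template sites at least a unit distance inside their cubes. Call a matched sphere *linked* if its three lower neighbours in the template are also kept. All but $C\zeta N$ spheres are linked.

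The three downward gaps $h_1,h_2,h_3$ of a linked sphere belong to housed B spheres with $H\le\theta$, and no gap is used twice. With $P'=(2-C\theta)P$, Eq. (6) gives

$$e^{-PV}\le e^{-PN(2s^3-C\varepsilon^2)}\prod_{\rm linked}e^{-P'(h_1+h_2+h_3)}.$$

Integrate from the top layer of each cube downwards. With the lower neighbours fixed, the three gaps are injective coordinates on the ball of radius $\tau$ about a site, with Jacobian $1+O(\tau)$. Each linked sphere thus contributes at most $[(1+C\tau)/P']^3$.

The other matched spheres contribute at most one each. After the factorials cancel, the $n\le C\zeta N$ unmatched spheres of either species contribute $V^n/n!\le e^{CN\zeta\ln(1/\zeta)}$. Using $\ln P\le2\ln(1/\varepsilon)$, we obtain

$$g\ge2Ps^3+6\ln(2P)-CP\varepsilon^2-C\zeta\ln(1/\varepsilon).$$

Since $s^2=2+O(\varepsilon)$, this proves (8). ∎

### B. Pressure curve and stability

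Now let $\varepsilon\to0$, $P\varepsilon\to\infty$ and $P\varepsilon^2\to0$, always after $N\to\infty$. The errors in (8) vanish.

The function $-\ln Z_N$ is concave in $P$, with derivative $\langle V\rangle$. Taking chords in (8) gives the equation of state

$$\frac{\langle V\rangle}N=2s^3+\frac{6+o(1)}P.$$

Comparing $Z_N(6P/7)$ with $Z_N(P)$ and applying Markov's inequality gives

$$\Pr\big[V>N(2s^3+7/P)\big]\le e^{-N[1-6\ln(7/6)-o(1)]},$$

where $6\ln(7/6)<1$. Lemma 2 then shows that, with probability tending to one, all but a fraction $C/P$ of the A spheres have FCC or HCP shells. Likewise, all but a fraction $C/P$ of the B spheres occupy octahedral holes. This excludes every other local structure, including fluids and separate A and B crystals.

By the last statement of Theorem 1, rocksalt, NiAs and all other filled stackings have the same free energy up to $o(1)$.

The formula also tests the free-volume cell approximation, in which each sphere moves among fixed neighbours. In rocksalt that approximation gives each sphere a volume $8\delta^3$, in place of $(e\delta)^3$. It therefore overestimates $g$ by $6\ln(e/2)\approx1.84$ per pair. In NiAs it gives each A sphere a bipyramid of volume $9\delta^3$, and so predicts a spurious advantage of $\ln(9/8)$ per pair.

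### C. The CsCl crystal

Put $\alpha=\sqrt3-1-\kappa$ with $\kappa>0$. The ratio studied in Ref. [10] corresponds to $\kappa\approx0.002$.

Take a periodic cube of $N$ unit cells with lattice constant $2+t$. Define $g_{\rm CsCl}$ by restricting (1) so that each sphere stays within $\rho$ of its own CsCl site. Here $\rho$ is a sufficiently small constant, independent of $\kappa$ and $P$.

**Theorem 2.** *For sufficiently small $\kappa$ and sufficiently large $\lambda=P\kappa$,*

$$\Big|g_{\rm CsCl}-8P-3\ln(4P)+\ln(4\sqrt3\kappa^3)\Big|\le C\Big(P\kappa^2+\sqrt{\tfrac{\ln\lambda}\lambda}+\kappa^{1/4}\Big).\tag{9}$$

*Proof of the upper bound.* Apply Section III A to the simple cubic A network, with $\delta=1/(4P)$ and $\ell\approx\lambda$. Then $r/\kappa\le C\sqrt{\ln\lambda/\lambda}$.

Each B sphere can independently take any displacement $v$ from its cell centre with $n\cdot v\le\kappa-r$ for the eight diagonal unit vectors $n$. This octahedron has volume $4\sqrt3(\kappa-r)^3$. All spheres stay within $C\kappa<\rho$ of a uniform lattice, and (3) gives the bound.

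*Proof of the lower bound.* Values $t>\sqrt\kappa$ are negligible as before, and non-overlap requires $t\ge-2\rho$. Consider the AA cube edges and the AB half-diagonals. Let $\Delta_b$ be the relative displacement on a bond, and put $e_b=n_b\cdot\Delta_b$ and $D=\sum|\Delta_b|^2$. We first show that

$$D\le C\sum e_b^2.\tag{10}$$

Take a Fourier mode $k\in[-\pi,\pi]^3$ with amplitudes $U$ on A and $W$ on B. All $e_b$ vanish only if

$$U_\mu\sin(k_\mu/2)=0,\qquad\nu\cdot W=(\nu\cdot U)e^{ik\cdot\nu/2}\quad\text{for all }\nu\in\{\pm1\}^3.$$

Comparing $\nu$ with $-\nu$ gives $(\nu\cdot U)\sin(k\cdot\nu/2)=0$. Suppose that $k\ne0$ and, say, $U_x\neq0$, so that $k_x=0$.

- If just one of $k_y,k_z$ is nonzero, then every $\nu\cdot U=0$, a contradiction.
- If both are nonzero, then $U_y=U_z=0$ and $|k_y|=|k_z|=\pi$. This makes $\nu\cdot W$ a nonzero multiple of $\nu_x\nu_y\nu_z$, which is impossible.

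Near $k=0$, the leading terms $k_\mu U_\mu$ and $(\nu\cdot U)(\nu\cdot k)$ determine the symmetric part of $k\otimes U$. The strains thus control $|k||U|$ and $|W-U|$. Compactness away from $k=0$ completes the proof of (10).

Write $h$ for the AA gaps. They equal $t+e_b+O(|\Delta_b|^2)$, while the AB gaps equal $\kappa+\sqrt3t/2+e_b+O(|\Delta_b|^2)$. In each unit cell, the eight AB values of $e_b$ sum to $1/\sqrt3$ times the twelve AA values. Since all gaps are nonnegative,

$$|e_b|\le C\Big(\kappa+|t|+\sum_{\rm cell}h+\sum_{\rm cell}|\Delta|^2\Big).$$

Square, sum and use (10). For small $\rho$ the quartic term is absorbed, leaving $D\le C(N\kappa^2+Nt^2+\sum h^2)$.

The AA values of $e_b$ sum to zero, so $\sum h\le3Nt+CD$. All $h$ are small, and it follows that $t\ge-C\kappa^2$. With $t'=t+C\kappa^2\ge|t|$ for a suitably large $C$,

$$\sum(h-Ch^2)\le3Nt'(1+C\sqrt\kappa),\qquad D\le CNt'.\tag{11}$$

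Next fix the A spheres. The eight AB constraints imply that each AB value of $|\Delta_b|$ is at most $C(\kappa+|t|+\max_{\rm cell}|\Delta_{AA}|)$. Each B displacement therefore lies in a polytope $\{n\cdot v\le c_n\}$ determined by the A spheres alone.

In the average of the $c_n$ over all cells, the terms linear in the A displacements cancel. By (11), that average is at most $\kappa+Ct'$.

Symmetrising over sign changes with the Brunn–Minkowski inequality bounds each polytope's volume by $4\sqrt3\,\bar c^{\,3}$, where $\bar c$ is the mean of its eight $c_n$. By the arithmetic–geometric mean inequality, the B integrals contribute at most $(4\sqrt3\kappa^3)^Ne^{CNt'/\kappa}$.

Use $(2+t)^3\ge8+12t$ and (11), and put $\vartheta=C(\lambda^{-1}+\sqrt\kappa)$. The remaining integrand is at most

$$e^{-8PN+CPN\kappa^2}(4\sqrt3\kappa^3)^N\prod e^{-4P(1-\vartheta)(h-Ch^2)}.$$

Except on three faces of the box, replace each A position by its three downward gaps. This map is injective for small $\rho$. Its Jacobian is at least $e^{-C\sum|\Delta_b|}\ge e^{-CN\kappa^{1/4}}$. Each gap integrates to at most $(1+C\vartheta)/(4P)$, and the faces are negligible as $N\to\infty$. This proves (9). ∎

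For comparison, dilate separate A and B FCC crystals by $1+1/P$ and confine each sphere to a ball of radius $c/P$. This gives $g\le4\sqrt2(1+\alpha^3)P+6\ln P+C$. Throughout the range of Theorem 2, therefore,

$$g_{\rm CsCl}-g\ge\big[8-4\sqrt2(1+\alpha^3)-C\kappa^2\big]P-3\ln(P\kappa)-C>0,$$

where the bracket exceeds $0.12$. The sign is expected from packing fractions and agrees with Ref. [10]. The new information is the absolute free energy (9).

## V. Discussion

Switching at fixed gaps turns suitable binary crystals into analytically soluble systems. Near the rocksalt size ratio, it gives the equilibrium free energy and local structure of the whole mixture. This removes the finite system size, the fitted reference state and the candidate list on which the earlier switch depended. For CsCl it gives the free energy of the constrained phase.

The results are asymptotic, and we have not evaluated the constants. They therefore do not replace simulation at experimental densities, certify an error bar at exactly $\alpha=0.73$, or treat AB2 and AB13 at $\alpha=0.58$. The lower bound in Theorem 1 relies on the computer-assisted theorem of Ref. [1]. The other bounds do not.

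The pressure window has a simple meaning. The condition $P\varepsilon\gg1$ makes AA collisions rare, while $P\varepsilon^2\ll1$ makes the gain from buckling negligible. At higher pressure, denser distorted packings such as those of Ref. [13] must take over. Determining that crossover, and the small terms that select a stacking within the window, remains open.
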